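\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand\norm[1]{\left\lVert#1\right\rVert}

\title[A short proof of bounds for a nonlinear ergodic theorem]{A short proof of bounds for a nonlinear\\ ergodic theorem for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anton Freund and Ulrich Kohlenbach have found a rate of metastability for the strong nonlinear ergodic theorem of Kobayasi and Miyadera. We give a short and self-contained proof of their result, by a midpoint argument in the style of Garrett Birkhoff. It needs neither the convex approximation property nor Pisier's theorem on Rademacher type.
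\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a uniformly convex real Banach space, and let $T:C\to C$ be a nonexpansive map on a closed convex set $C\subseteq X$, with a fixed point~$f$. These objects and a point $x\in C$ are kept fixed in the whole paper. We write
\begin{equation*}
S_ny:=\frac1n\sum_{i=0}^{n-1}T^iy\qquad\text{and}\qquad\alpha^i_n:=\norm{T^nx-T^{n+i}x}.
\end{equation*}
The Ces\`aro means $S_nx$ can fail to converge in norm, even for firmly nonexpansive maps on Hilbert space~\cite{BT}. A sufficient condition was given by K.~Kobayasi and I.~Miyadera:

\begin{theorem}[\cite{KM}]\label{thm:KM}
If the sequences $(\alpha^i_n)_n$ converge uniformly in~$i$, then $T$ has a fixed point~$y$ such that $S_nT^kx\to y$ holds for $n\to\infty$, uniformly in~$k$.
\end{theorem}

Already for linear maps there is no computable rate of convergence in general~\cite{AGT}. One therefore asks for a rate of metastability in the sense of T.~Tao~\cite{Tao}. Here this is a map $\Phi$ such that all $\varepsilon>0$ and $g,h:\mathbb N\to\mathbb N$ admit an $N\leq\Phi(\varepsilon,g,h)$ with
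\begin{multline}\label{eq:goal}
\max\left\{\norm{S_mT^mx-S_nT^kx},\norm{T^lS_nT^nx-S_nT^nx},\norm{T^lS_nT^kx-S_nT^kx}\right\}<\varepsilon\\
\text{for all $m,n\in[N,N+g(N)]$ and $k,l\leq h(N)$}.
\end{multline}
The main result of A.~Freund and U.~Kohlenbach \cite[Theorem~4.12 and Corollary~4.13]{FK} provides an explicit rate of this kind. Our aim is to prove it in a simpler way.

The proof in~\cite{FK}, which is the only earlier one that we know, follows Kobayasi and Miyadera in studying the sequence $(S_nT^nx)$. Its terms are averages of unboundedly many points. To show that $T^l$ is nearly affine on them, one needs an inequality of R.~Bruck~\cite{Bruck81} for convex combinations of arbitrary length. This inequality rests on the convex approximation property of~$X^2$, and thereby on a theorem of G.~Pisier~\cite{Pisier} and a probabilistic argument (see~\cite{FK2} for the constants in Pisier's theorem). Five rates of metastability are then built on top of each other.

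We use near affinity only for averages whose length is bounded in advance. Let $z$ be an average of points on the orbit of~$x$. If some $T^l$ moves $z$ by a definite amount, then the midpoint of $z$ and $T^lz$ is definitely closer to~$f$ than $z$ is. Up to a small error, this midpoint is an average of twice as many orbit points. The distance to~$f$ can only drop a bounded number~$K$ of times. So we reach an average $z$ of at most $2^K$ points that is almost fixed by all relevant powers of~$T$. A telescoping sum shows that the relevant Ces\`aro means are close to~$z$, and all three parts of~(\ref{eq:goal}) follow together.

The ingredients have a history. Comparing a point with the midpoint between it and an iterate is the idea of G.~Birkhoff's proof~\cite{Birkhoff} of the linear mean ergodic theorem. That proof was made quantitative by Kohlenbach and L.~Leu\c{s}tean~\cite{KL}, whose bound is the model for ours. Midpoints and the distance to~$f$ are also used in~\cite{KM,FK}, where they are applied to the means $S_nT^nx$. Near affinity for a fixed number of points is due to Bruck, and we include a direct proof. What we add is the descent through repeated midpoints in Proposition~\ref{prop:descent}, which controls the number of points and replaces the chain of intermediate rates.

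Our quantitative data is a part of the data in~\cite{FK}. First, we have a bound $b>0$ on the diameter of~$C$. Secondly, we have a modulus $\eta:(0,2]\to(0,1]$ with
\begin{equation}\label{eq:eta}
\norm{u},\norm{v}\leq 1\text{ and }\norm{u-v}\geq s\quad\Rightarrow\quad\norm{u+v}\leq 2-2\eta(s).
\end{equation}
It need not be monotone, continuous or convex. Finally, the hypothesis of Theorem~\ref{thm:KM} is witnessed by a map~$A$ such that all $\varepsilon>0$ and $g,h:\mathbb N\to\mathbb N$ admit an $M\leq A(\varepsilon,g,h)$ with
\begin{equation}\label{eq:A}
\left|\alpha^i_m-\alpha^i_n\right|<\varepsilon\quad\text{for all $m,n\in[M,M+g(M)]$ and $i\leq h(M)$}.
\end{equation}
Constructions of~$A$ in concrete situations can be found in~\cite[Section~5]{FK}.

Sections~\ref{sect:affine} and~\ref{sect:midpoints} contain the complete proof of~(\ref{eq:goal}), for a new rate~$\Phi$ that depends on $b$, $\eta$ and~$A$ only (see Definition~\ref{def:Phi} and Theorem~\ref{thm:main}). Like the rate in~\cite{FK}, it involves a single call to~$A$ and is primitive recursive in the sense of Kleene, relative to the data. Section~\ref{sect:summands} is a supplement on numerical quality. It lowers $2^K$ to a polynomial in~$K$, and it checks that our argument then also yields the very bound stated in~\cite{FK}.

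\section{Near isometries and finite averages}\label{sect:affine}

In this section we show that a nonexpansive map nearly preserves the average of $p$ points if it nearly preserves their mutual distances. We write $\varphi^{(n)}$ for the $n$-th iterate of a function~$\varphi$, with $\varphi^{(0)}$ the identity.

\begin{definition}\label{def:omega}
For $0<t\leq b$ we put $\omega(t):=\frac t5\cdot\eta\left(\frac tb\right)$.
\end{definition}

All that we use about $\omega$ is the inequality $0<\omega(t)\leq t/5$ and the following standard form of uniform convexity (cf.~\cite[Lemma~3.2]{KL}).

\begin{lemma}\label{lem:uc}
For $0<t\leq b$ and $u,v\in X$ with $\norm u,\norm v\leq r\leq b$ we have
\begin{equation*}
\norm{u-v}\geq t\quad\Rightarrow\quad\norm{u+v}\leq 2r-5\omega(t).
\end{equation*}
\end{lemma}
\begin{proof}
The premise gives $2r\geq t$ and $\norm{u/r-v/r}\geq t/b$. By~(\ref{eq:eta}) we obtain $\norm{u+v}\leq 2r-2r\cdot\eta(t/b)\leq 2r-t\cdot\eta(t/b)$.
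\end{proof}

The next result is a variant of \cite[Lemma~1.1]{Bruck79} and \cite[Lemma~2.1]{Bruck81}. The idea of shrinking the points towards one of them is Bruck's. We allow approximate images~$y_i'$, so that errors do not accumulate in the induction.

\begin{proposition}\label{prop:affine}
Let $U:C\to C$ be nonexpansive. Given $0<t\leq b$ and $p\geq1$, put $\delta:=\omega^{(p-1)}(t)$. If $y_1,\ldots,y_p\in C$ and $y'_1,\ldots,y'_p\in C$ satisfy
\begin{equation}\label{eq:near-isometry}
\norm{Uy_i-y_i'}\leq\delta\quad\text{and}\quad\norm{y_i-y_j}\leq\norm{y_i'-y_j'}+\delta\quad\text{for all $i,j$},
\end{equation}
then we have $\norm{U\left(\frac1p\sum_{i=1}^py_i\right)-\frac1p\sum_{i=1}^py_i'}\leq t$.
\end{proposition}
\begin{proof}
We use induction on~$p$, where the case $p=1$ is part of the assumption. For $p\geq2$ put $s:=\omega^{(p-2)}(t)$, so that $\delta=\omega(s)\leq s/5$. Consider the points
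\begin{equation*}
w_i:=\frac{(p-1)y_i+y_p}{p}\quad\text{and}\quad w'_i:=\frac{(p-1)y'_i+y'_p}{p}\qquad(1\leq i\leq p-1).
\end{equation*}
The $w_i$ have the same average as the $y_i$, and the $w_i'$ have the same average as the~$y_i'$. It therefore suffices to verify~(\ref{eq:near-isometry}) for the new points, with $s$ in place of~$\delta$. The second inequality is inherited, as all differences are multiplied by $(p-1)/p$.

For the first inequality, fix $i<p$ and set
\begin{equation*}
d:=\norm{y_i-y_p},\qquad u:=Uw_i-y_i',\qquad v:=\frac{y_p'-Uw_i}{p-1}.
\end{equation*}
We have $\norm{w_i-y_i}=d/p$ and $\norm{w_i-y_p}=(p-1)d/p$. Since $U$ is nonexpansive, (\ref{eq:near-isometry}) yields
\begin{equation*}
\norm u\leq\frac dp+\delta=:r\leq b\qquad\text{and}\qquad\norm v\leq\frac dp+\frac\delta{p-1}\leq r.
\end{equation*}
Note that $u-v=\frac p{p-1}(Uw_i-w_i')$ and $y_p'-y_i'=(u+v)+(p-2)v$. If we had $\norm{Uw_i-w_i'}>s$, then Lemma~\ref{lem:uc} would thus give
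\begin{equation*}
\norm{y_p'-y_i'}\leq(2r-5\delta)+\left(\frac{(p-2)d}{p}+\delta\right)=d-2\delta,
\end{equation*}
against the second inequality in~(\ref{eq:near-isometry}).
\end{proof}

\section{Midpoints and Ces\`aro means}\label{sect:midpoints}

We now carry out the descent described in the introduction. The resulting statement concerns a finite piece of the orbit. It singles out one of $K+1$ given scales, on which the Ces\`aro means cluster around an approximate fixed point.

\begin{proposition}\label{prop:descent}
Consider $0<t\leq b$, an integer $K\geq b/(2\omega(t))$ and natural numbers $L_0\leq L_1\leq\dots\leq L_{K+1}$. Assume that
\begin{equation}\label{eq:window}
\left|\alpha^i_m-\alpha^i_n\right|<\omega^{(2^K)}(t)\quad\text{for all $m,n\in[L_0,L_{K+1}]$ and $i\leq L_{K+1}$}.
\end{equation}
Then there are $j\leq K$ and $z\in C$ with
\begin{alignat}{2}
\norm{T^lz-z}&<t&\quad&\text{for $l\leq L_{j+1}-L_j$},\label{eq:almost-fixed}\\
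\norm{S_nT^kx-z}&<\frac{6t}5+\frac{bL_j}{n}&&\text{for $n\geq1$ and $k+n\leq L_{j+1}-L_j$}.\label{eq:cluster}
\end{alignat}
\end{proposition}
\begin{proof}
Call $j\leq K+1$ \emph{attained} if there are $p=2^j$ indices $a_1,\ldots,a_p\in[L_0,L_j]$, not necessarily distinct, such that
\begin{equation*}
z:=\frac1p\sum_{i=1}^pT^{a_i}x\quad\text{satisfies}\quad\norm{z-f}\leq r:=b-2j\cdot\omega(t).
\end{equation*}
The point $T^{L_0}x$ shows that $0$ is attained. The number $K+1$ is not, as it makes $r$ negative. Let $j\leq K$ be the largest number that is attained, and fix $a_i$, $z$ and $r$ as above. For $l\leq L_{j+1}-L_j$ we consider the shifted average
\begin{equation*}
z_l:=\frac1p\sum_{i=1}^pT^{a_i+l}x.
\end{equation*}
If $a\leq a'$ are among the $a_i$, then $T^l$ reduces the distance between $T^ax$ and $T^{a'}x$ by $\alpha_a^{a'-a}-\alpha_{a+l}^{a'-a}$. By~(\ref{eq:window}) this is less than $\omega^{(2^K)}(t)\leq\omega^{(p-1)}(\omega(t))$. So Proposition~\ref{prop:affine}, with $U=T^l$ and $y_i=T^{a_i}x$ and $y_i'=Uy_i$, yields
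\begin{equation}\label{eq:shift}
\norm{T^lz-z_l}\leq\omega(t).
\end{equation}

Suppose that (\ref{eq:almost-fixed}) fails for some~$l$. We have $\norm{T^lz-f}\leq\norm{z-f}\leq r$, since $f$ is a fixed point. Lemma~\ref{lem:uc} and~(\ref{eq:shift}) now give
\begin{equation}\label{eq:drop}
\norm{\frac{z+z_l}2-f}\leq\frac{\norm{(z-f)+(T^lz-f)}+\omega(t)}2\leq r-2\omega(t).
\end{equation}
But $(z+z_l)/2$ is the average of $2^{j+1}$ orbit points with indices in $[L_0,L_{j+1}]$. Thus $j+1$ is attained, contrary to the choice of~$j$. This proves~(\ref{eq:almost-fixed}).

From (\ref{eq:almost-fixed}) and~(\ref{eq:shift}) we get $\norm{z_l-z}<6t/5$ for all $l\leq L_{j+1}-L_j$. For $k$ and $n$ as in~(\ref{eq:cluster}), the point
\begin{equation*}
w:=\frac1n\sum_{l=k}^{k+n-1}z_l=\frac1p\sum_{i=1}^pS_nT^{k+a_i}x
\end{equation*}
thus satisfies $\norm{w-z}<6t/5$. For any $a\in\mathbb N$, the difference $S_nT^{a+1}x-S_nT^ax$ equals $(T^{a+n}x-T^ax)/n$ and has norm at most~$b/n$. In view of $a_i\leq L_j$ we obtain $\norm{w-S_nT^kx}\leq bL_j/n$, and (\ref{eq:cluster}) follows.
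\end{proof}

It remains to choose the scales $L_j$ in terms of $g$ and~$h$.

\begin{definition}\label{def:Phi}
For $\varepsilon>0$ and $g,h:\mathbb N\to\mathbb N$ we set
\begin{gather*}
t:=\min\left\{\frac\varepsilon5,b\right\},\qquad K:=\ceil*{\frac b{2\omega(t)}},\qquad R:=\ceil*{\frac{2b}t},\\
E(N):=N+g(N)+h(N),\qquad F(n):=n+2\cdot\max_{N\leq Rn+1}E(N).
\end{gather*}
Our rate is given by
\begin{equation*}
\Phi(\varepsilon,g,h):=R\cdot F^{(K)}\left(A\left(\omega^{(2^K)}(t),F^{(K+1)},F^{(K+1)}\right)\right)+1.
\end{equation*}
\end{definition}

We can now prove the main result. It contains~(\ref{eq:goal}), whose three terms arise from the choices $k'=m$, $k=n$ and $k\leq h(N)$, respectively.

\begin{theorem}\label{thm:main}
For all $\varepsilon>0$ and $g,h:\mathbb N\to\mathbb N$ there is an $N$ with $1\leq N\leq\Phi(\varepsilon,g,h)$ such that
\begin{equation*}
\norm{S_mT^{k'}x-S_nT^kx}<\varepsilon\qquad\text{and}\qquad\norm{T^lS_nT^kx-S_nT^kx}<\varepsilon
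\end{equation*}
hold for all $m,n\in[N,N+g(N)]$ and all $k,k',l\leq N+g(N)+h(N)$.
\end{theorem}
\begin{proof}
Take $M$ as in~(\ref{eq:A}), for the three arguments that $A$ receives in Definition~\ref{def:Phi}. Then the numbers $L_j:=F^{(j)}(M)$ satisfy~(\ref{eq:window}). Let $j\leq K$ and $z$ be provided by Proposition~\ref{prop:descent}, and put $N:=RL_j+1$. As $F$ is increasing with $F(n)\geq n$, we have $N\leq\Phi(\varepsilon,g,h)$. The definitions also ensure
\begin{equation*}
L_{j+1}-L_j\geq 2E(N)\qquad\text{and}\qquad bL_j/N\leq t/2.
\end{equation*}
For $n\in[N,N+g(N)]$ and $k,l\leq E(N)$, inequalities (\ref{eq:almost-fixed}) and~(\ref{eq:cluster}) therefore give $\norm{T^lz-z}<t$ and $\norm{S_nT^kx-z}<2t$. So any two of these means have distance less than $4t<\varepsilon$. Since $T^l$ is nonexpansive, we also get
\begin{equation*}
\norm{T^lS_nT^kx-S_nT^kx}\leq 2\cdot\norm{S_nT^kx-z}+\norm{T^lz-z}<5t\leq\varepsilon.\qedhere
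\end{equation*}
\end{proof}

\begin{remark}
Theorem~\ref{thm:KM} follows as well. To make $C$ bounded, intersect it with the closed ball of radius $\norm{x-f}$ around~$f$. Uniform convergence of the $(\alpha_n^i)_n$ provides a map~$A$. For each $\varepsilon>0$, some $N\geq1$ must satisfy the inequalities of Theorem~\ref{thm:main} for all $m,n\geq N$ and all $k,k',l$. Otherwise we could choose $g(N)$ and $h(N)$ large enough to capture a counterexample for every~$N$. So $(S_nx)$ is Cauchy, and its limit $y\in C$ satisfies $\norm{y-S_nT^kx}\leq\varepsilon$ for $n\geq N$ and all~$k$, as well as $\norm{Ty-y}\leq\varepsilon$. Completeness of~$X$ and closedness of~$C$ are not used anywhere else.
\end{remark}

\section{Bounds on the number of summands}\label{sect:summands}

The error bound that $\Phi$ passes to~$A$ involves $2^K$ nested applications of~$\eta$, while polynomially many suffice in~\cite{FK}. We now remove this difference. Instead of doubling the number of summands at each midpoint, we keep one summand from each pair. Rounding by a choice of signs is a familiar device in discrepancy theory, see~\cite{LSV} and, for convex combinations,~\cite{RR}.

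\begin{definition}
For $\sigma>0$, an integer $p\geq1$ is \emph{$\sigma$-balancing} if any $v_1,\ldots,v_p\in X$ of norm at most~$b$ admit signs $e_i\in\{-1,1\}$ with $\norm{\sum_{i=1}^pe_iv_i}\leq2p\sigma$.
\end{definition}

Such numbers can be computed from $\eta(1)$. If one is given the constants $c>0$ and $q>1$ from~\cite[condition~(9)]{FK}, one can also use these.

\begin{lemma}\label{lem:signs}
\textup{(a)} For $\theta:=\max\{1/2,1-\eta(1)\}<1$, the number $2^k$ is $\sigma$-balancing whenever $\theta^kb\leq2\sigma$.

\textup{(b)} Assume that $\mathbb E\norm{\sum e_iv_i}^q\leq c^q\sum\norm{v_i}^q$ holds for all finite families $(v_i)$ in~$X$ and independent uniform signs~$e_i$. Then every $p\geq(cb/(2\sigma))^{q/(q-1)}$ is $\sigma$-balancing.
\end{lemma}
\begin{proof}
(a) For $\norm u,\norm v\leq r$ we have $\norm{u-v}\leq r$ or $\norm{u+v}\leq2(1-\eta(1))r$, by~(\ref{eq:eta}). So one of $u\pm v$ has norm at most $2\theta r$. By induction, $2^k$ vectors of norm at most~$b$ have a signed sum of norm at most $(2\theta)^kb$.

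(b) Some choice of signs gives a sum of norm at most $cbp^{1/q}\leq2p\sigma$.
\end{proof}

\begin{proposition}\label{prop:sparse}
If $K\geq b/\omega(t)$ and $p$ is $\omega(t)$-balancing, then Proposition~\ref{prop:descent} remains valid with $\omega^{(p)}(t)$ in place of $\omega^{(2^K)}(t)$.
\end{proposition}
\begin{proof}
In the definition of attained numbers, use the given~$p$ for all~$j$, and put $r:=b-j\cdot\omega(t)$. Again $0$ is attained (take all $a_i=L_0$) and $K+1$ is not. Only the step after~(\ref{eq:drop}) has to be changed. Choose signs $e_i$ that balance the vectors $v_i:=T^{a_i+l}x-T^{a_i}x$. Let $a_i':=a_i+l$ if $e_i=1$, and $a_i':=a_i$ otherwise. Then
\begin{equation*}
\norm{\frac1p\sum_{i=1}^pT^{a_i'}x-\frac{z+z_l}2}=\frac1{2p}\norm{\sum_{i=1}^pe_iv_i}\leq\omega(t).
\end{equation*}
Together with~(\ref{eq:drop}), this shows that the $a_i'$ witness that $j+1$ is attained.
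\end{proof}

Theorem~\ref{thm:main} thus remains true if we take $K:=\ceil{b/\omega(t)}$ in Definition~\ref{def:Phi} and replace $2^K$ by the number from Lemma~\ref{lem:signs}(a) for $\sigma=\omega(t)$, with minimal~$k$. For fixed $\eta(1)$, this number is bounded by a polynomial in~$K$.

To conclude, we recover Theorem~4.12 and Corollary~4.13 of~\cite{FK} with their original bound. This is a comparison of parameters, which uses definitions from~\cite{FK} but none of the results proved there.

\begin{corollary}
Under the standing assumptions of~\cite{FK}, let $\Phi_0$ be the map from \cite[Definition~4.11]{FK}. Then Theorem~\ref{thm:main} holds with $\Phi_0$ in place of~$\Phi$, if the bound $\varepsilon$ in its second inequality is replaced by $5\varepsilon/4$. In particular, (\ref{eq:goal}) holds for some $N\leq\Phi_0(2\varepsilon/5,g,h)$.
\end{corollary}
\begin{proof}
We may assume $\varepsilon\leq b$ and $X\neq\{0\}$, since $N=1$ works otherwise. The assumptions of~\cite{FK} include the one of Lemma~\ref{lem:signs}(b), which forces $c\geq1$. They also make $\eta(s)/s$ non-decreasing. In the proof of Lemma~\ref{lem:uc} we thus have $\norm{u+v}\leq2r-2r\eta(t/r)\leq2r-2b\eta(t/b)$. Hence we may work with the increasing function $\omega(s):=\frac15\min\{s,2b\eta(s/b)\}$ instead of the one from Definition~\ref{def:omega}.

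Put $\delta:=\min\{\frac\varepsilon{32},\frac\varepsilon{64}\eta(\frac\varepsilon{16b})\}$, $K:=\ceil{2b/\delta}$ and $N_\varepsilon(n):=\ceil{6nb/\varepsilon}$. Unfolding Definitions 4.11, 4.7, 4.5, 4.3, 4.1, 3.1 and~2.7 of~\cite{FK} gives
\begin{equation*}
\Phi_0(\varepsilon,g,h)=N_\varepsilon\left(G^{(K+1)}\left(A\big(\gamma_P(\delta/12),\hat g,\hat h\big)\right)\right),
\end{equation*}
with $P\geq(16bc/\delta)^{q/(q-1)}$ and $\hat g,\hat h\geq G^{(K+2)}$. Here the iterates of $G$ start from $\max\{1,n\}$. The function $G$ is increasing, and $G(n)$ is at least $n+7\max\{N+g(N),h(N)\}\geq n+2E(N)$ for $N=N_\varepsilon(n)$. The increasing functions $\gamma_n$ are given by
\begin{equation*}
\gamma_2(s)=\min\left\{s,\frac b2\,\eta\left(\frac{4s}b\right)\right\},\qquad\gamma_{n+1}(s)=\min\left\{\gamma_n(s),\gamma_2\left(\frac{\gamma_n(s/2)}3\right)\right\}.
\end{equation*}

Take $t:=\varepsilon/4$ and $p:=\ceil{(cb/(2\delta))^{q/(q-1)}}$. In view of $\delta\leq\omega(t)$, these numbers satisfy the hypotheses of Proposition~\ref{prop:sparse}. We also have $P\geq2p+2$. The recursion yields $\gamma_{n+1}(t)\leq\gamma_n(t)/3$ and then $\gamma_{n+2}(t)\leq\gamma_2(\gamma_n(t)/9)\leq\omega(\gamma_n(t))$, so that
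\begin{equation*}
\gamma_P(\delta/12)\leq\gamma_{2p+2}(t)\leq\omega^{(p)}(t).
\end{equation*}
Let $M$ be the number that (\ref{eq:A}) provides for the displayed call to~$A$. Then Proposition~\ref{prop:sparse} applies to $L_j:=G^{(j)}(M)$ and yields $j\leq K$ and~$z$. For $N:=N_\varepsilon(L_j)$ we have $1\leq N\leq\Phi_0(\varepsilon,g,h)$ and $L_{j+1}-L_j\geq2E(N)$ and $bL_j/N\leq\varepsilon/6<4t/5$. As in the proof of Theorem~\ref{thm:main}, the two norms in question are smaller than $4t=\varepsilon$ and $5t=5\varepsilon/4$, respectively.
\end{proof}

\end{document}
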